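# Tree-shift entropy is a supremum over all finite subtrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petersen and Salama proved that tree-shift entropy is an infimum over complete trees. For the tree shift defined by an arbitrary one-dimensional subshift, we prove that it is also a supremum over all finite subtrees, with an optimal boundary correction. The same inequality shows that the strip entropies are nondecreasing for every subshift. Its equality case proves the Petersen–Salama conjecture that the golden mean strip entropies increase strictly on the $k$-tree for every $k\ge2$. We also show that the entropy increases strictly with $k$ whenever the entropy of the subshift is not the logarithm of an integer. Finally, for the golden mean shift and many other graph shifts, we determine exactly which sequences of subtrees compute the entropy.

## 1. Introduction

### Setting

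Let $k\ge2$ and $\Sigma=\{0,\dots,k-1\}$. The $k$-tree is $\Sigma^*$, rooted at the empty word $o$. A *tree* is a finite, possibly empty, prefix-closed set $F\subset\Sigma^*$. Put $F_v=\{w:vw\in F\}$. The complete tree $\Delta_n$ consists of the words of length at most $n$, and $\Delta_{-1}=\emptyset$.

Let $X\subset A^{\mathbb Z}$ be a nonempty subshift, with $|A|=d$. The tree shift $Z_k(X)$ consists of the labelings of $\Sigma^*$ in which every finite downward path reads a word of $X$. Let $p(F)$ be the number of its patterns on $F$. Words of $X$ extend to the right, so $p(F)$ counts the labelings of $F$ whose downward paths read words of $X$. The entropy is
$$h_k=\lim_{n\to\infty}\frac{\log p(\Delta_n)}{|\Delta_n|}.$$
We also put $h_1=h_{\rm top}(X)$.

The *strip* $T_{n,t}$ consists of the path $\{0^i:0\le i<t\}$ with a copy of $\Delta_{n-1}$ rooted at each $0^is$, for $i<t$ and $s\ne0$. It has $tk^n$ vertices. The *strip entropy*
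$$\sigma_n=\lim_{t\to\infty}\frac{\log p(T_{n,t})}{tk^n}$$
exists by subadditivity. It is denoted $h_n^{(k)}$ in [PS2].

Transition matrices $M$ are 0–1 matrices with no zero row or column. Target graphs $H$ are finite and undirected, may have loops, and have no isolated vertices. We identify $H$ with the Markov shift of its adjacency matrix. The golden mean shift has $M=\begin{pmatrix}1&1\\1&0\end{pmatrix}$.

### Previous results

Petersen and Salama proved that the limit defining tree entropy exists [PS1]. In [PS2] they proved the following.

- The limit equals $\inf_n \log p(\Delta_n)/|\Delta_n|$ (Theorem 2.1).
- For every subshift, $h_1\le h_2$ (Corollary 2.2).
- For the golden mean shift, $h_k$ increases strictly with $k$ (Theorem 3.7).
- For the golden mean shift and $2\le k\le8$, $\sigma_n$ increases strictly with $n$ (Theorem 4.1). The proof uses computer algebra, and they conjectured the result for all $k$.

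Ban, Chang, Hu and Wu [BCHW1] showed that, for irreducible $M$, one has $h_1=h_k$ exactly when all row sums are equal. They conjectured in [BCHW2] that $h_k$ is monotone in $k$ for every $M$. Ban and Wu [BW] proved this weak monotonicity, also for pressure, through a variational formula. Ban, Lai and Tsai [BLT] proved convergence of strip entropies for primitive $M$ on certain Markov–Cayley trees and asked for the rate. To my knowledge, the strip conjecture has remained open for $k\ge9$.

In extremal graph theory, Sidorenko [S] showed that stars maximize the number of homomorphisms to any $H$ among trees of a given size; see also [CL]. Under a degree bound, extremal trees were found for independent sets by Heuberger and Wagner [HW], and for a particular class of targets by Radcliffe and Ray [RR].

### New results

Let $S=\{(x_i)_{i\le0}:x\in X\}$ be the compact space of *pasts*. For $x\in S$, let $Y_F(x)$ count the labelings of $F$ that can follow $x$. This means that $xw\in S$ for every word $w$ read downward from the root. Put
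$$m(F)=\max_{x\in S}Y_F(x).$$
Always $1\le m(F)\le p(F)$. For a Markov shift, also $p(F)\le d\,m(F)$.

**Theorem A.** *Let $X$ be any subshift and $k\ge2$.*

*(a) With the supremum taken over all trees,*
$$h_k=\inf_{n\ge0}\frac{\log m(\Delta_n)}{|\Delta_n|}=\sup_F\frac{\log m(F)}{|F|+\frac1{k-1}}.$$
*The constant $\frac1{k-1}$ cannot be replaced by a smaller one valid for all $X$.*

*(b) For every tree $F$ and every $r\ge0$,*
$$\log p(F)\le\frac{\log p(\Delta_r)}{|\Delta_r|}\,|F|+\frac{2k^r\log d}{k-1}.$$
*Consequently $\displaystyle\limsup_{|F|\to\infty}\frac{\log p(F)}{|F|}=h_k$.*

*(c) If $X$ is sofic, there is $C$ such that $p(F)\le Ce^{h_k|F|}$ for all $F$.*

*(d) If $X$ is given by a graph $H$, then every connected graph $G$ of maximum degree at most $k+1$ satisfies*
$$\hom(G,H)\le |V(H)|\,e^{h_k|V(G)|}.$$
*Every $\Delta_n$ attains this bound up to the factor $|V(H)|$.*

Part (a) strengthens [PS2, Theorem 2.1] for all the tree shifts $Z_k(X)$. The infimum formula holds for general tree shifts, but the supremum statement does not. For example, the binary labelings of the 2-tree in which each right child copies its parent have entropy $\frac12\log2$, while the leftmost ray is unconstrained.

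Call a positive function on a connected graph *flat* if it is constant, or if the graph is bipartite and the function is constant on each side.

**Theorem B.** *Let $k\ge2$.*

*(a) For every subshift, $h_1=\sigma_0\le\sigma_1\le\sigma_2\le\dots\le h_k$.*

*(b) If $X$ is a Markov shift with $M^N>0$, then $h_k-\sigma_n\le k^{N-n}h_k$.*

*(c) Let $X$ be given by a connected graph, and put*
$$\Phi(i)=\frac1{\deg i}\sum_{j}M_{ij}(\deg j)^k.$$
*If $\Phi$ is flat, then $\sigma_1=\sigma_2=\cdots$. Otherwise $\sigma_0<\sigma_1<\sigma_2<\cdots$.*

For the golden mean shift, $\Phi$ takes the distinct values $(2^k+1)/2$ and $2^k$, and the graph has a loop. **Thus the Petersen–Salama conjecture holds for every $k\ge2$.**

**Theorem C.** *For every subshift, $h_1\le h_2\le\cdots$. If $h_k=h_l$ for some $1\le k<l$, then $h_1=\dots=h_l=\log q$ for an integer $q$. The sequence is strictly increasing in each of these cases:*

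1. *$e^{h_{\rm top}(X)}$ is not an integer;*
2. *$X$ is given by an irreducible matrix whose row sums are not all equal;*
3. *$X$ is infinite and $h_{\rm top}(X)=0$.*

The weak monotonicity can also be deduced from [BW] by finite-type approximation. The equality case and the strictness are the new parts.

Call $v\in F$ *complete* if $F_v=\Delta_j$ for some $j\ge0$. Let $b(F)$ be the number of incomplete vertices. Write $y_n=Y_{\Delta_{n-1}}$. For a Markov shift these are the vectors $y_0=\mathbf 1$ and $y_{n+1}=M(y_n^k)$, with powers taken entrywise.

**Theorem D.** *Let $X$ be given by a connected non-bipartite graph. For trees $F^{(n)}$ with $|F^{(n)}|\to\infty$, consider the statements*
$$\text{(i)}\quad\frac{\log p(F^{(n)})}{|F^{(n)}|}\to h_k,\qquad\qquad\text{(ii)}\quad\frac{b(F^{(n)})}{|F^{(n)}|}\to0.$$
*Then (ii) implies (i). The converse holds for all such sequences if and only if $y_3$ is not proportional to $y_1$. For the golden mean shift, (i) and (ii) are equivalent for every $k\ge2$.*

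Our main tool is Hölder's inequality, applied at every vertex of a tree. Convexity inequalities were used for related comparisons in [S], [PS1] and [BCHW1].

## 2. The supremum formula

For a function $f$ on $S$, define
$$(Lf)(x)=\sum_{a:\,xa\in S}f(xa).$$
We call the pasts $xa$ the *successors* of $x$. Every past has a successor and is a successor. Conditioning on the root label gives
$$Y_\emptyset=1,\qquad Y_F=L\Big(\prod_{s\in\Sigma}Y_{F_s}\Big)\quad(F\ne\emptyset).\tag{1}$$
In particular $y_{n+1}=L(y_n^k)$. For a Markov shift, $Y_F$ depends only on the last symbol, and $L$ acts as $M$.

For nonnegative functions $f_s$, Hölder's inequality gives
$$\Big(L\prod_{s\in\Sigma} f_s\Big)^k\le\prod_{s\in\Sigma} L(f_s^k).\tag{2}$$
If the left side is positive at $x$, equality holds there exactly when the restrictions of the $f_s$ to the successors of $x$ are proportional.

The first lemma is a conditional form of the tiling argument in [PS2].

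**Lemma 1.** *For $n\ge0$ and $t\ge1$,*
$$\log m(\Delta_n)\ge h_k|\Delta_n|,\qquad \log m(T_{n,t})\ge\sigma_n tk^n.$$

*Proof.* Fix a nonempty tree $F$. We claim that there is $r$ such that every word of length at least $r$ can be followed by at most $m(F)$ labelings of $F$.

Otherwise, one fixed set of $m(F)+1$ labelings can follow arbitrarily long words. Extend these words to pasts and take a limit point. All these labelings can follow that limit point, a contradiction.

Suppose a tree $G$ is partitioned into translates of $F$ and at most $C$ single vertices. Label the pieces in order of the depth of their top vertices. At most $|\Delta_{r-1}|$ translates are rooted at depth less than $r$. Each remaining translate has at most $m(F)$ labelings, given the earlier choices. Hence
$$p(G)\le d^{\,C+|\Delta_{r-1}||F|}\,m(F)^{|G|/|F|}.$$
The tree $\Delta_j$ can be tiled from the bottom by translates of $\Delta_n$, leaving at most $|\Delta_n|$ vertices. The strip $T_{n,jt}$ is tiled by translates of $T_{n,t}$. Let $j\to\infty$ in both cases. ∎

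Let $F^+=\{o\}\cup F\Sigma$. For nonempty $F$, this is the tree obtained by giving every vertex of $F$ all its $k$ children. We have $|F^+|=k|F|+1$, and $(F^+)_s=(F_s)^+$ when $F\neq\emptyset$. Define
$$W_\emptyset=1,\qquad W_F=\prod_{s\in\Sigma}LW_{F_s}\quad(F\ne\emptyset).$$

**Lemma 2.** *For every tree $F$,*
$$Y_{F^+}=LW_F,\qquad Y_F^k\le W_F,\qquad m(F)^k\le m(F^+).$$

*Proof.* The first two statements are clear for $F=\emptyset$. For nonempty $F$, induction and (1) give
$$Y_{F^+}=L\Big(\prod_sY_{(F_s)^+}\Big)=L\Big(\prod_sLW_{F_s}\Big)=LW_F.$$
Induction and (2) give
$$Y_F^k\le\prod_sL(Y_{F_s}^k)\le\prod_sLW_{F_s}=W_F.\tag{3}$$
Thus $Y_{F^+}\ge L(Y_F^k)$. Evaluate this at the predecessor of a past that maximizes $Y_F$. ∎

**Lemma 3.** *For every tree $F$, $\ \log m(F)\le h_k\big(|F|+\frac1{k-1}\big)$.*

*Proof.* Apply the operation $F\mapsto F^+$ a total of $n\ge1$ times, obtaining a tree $G$. It consists of $F$ and a copy of $\Delta_{n-1}$ rooted at each of the $(k-1)|F|+1$ vertices of $F^+\setminus F$. By Lemma 2,
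$$k^n\log m(F)\le\log p(G)\le|F|\log d+\big((k-1)|F|+1\big)\log p(\Delta_{n-1}).$$
Divide by $k^n$ and use $|\Delta_{n-1}|/k^n\to1/(k-1)$. ∎

### Proof of Theorem A

**(a)** Lemmas 1 and 3 give
$$h_k|\Delta_n|\le\log m(\Delta_n)\le h_k\Big(|\Delta_n|+\frac1{k-1}\Big).\tag{4}$$
Together with Lemma 3, this proves both formulas.

For sharpness, let $X$ consist of the sequences over $\{0,\dots,q\}$ with at most one nonzero symbol. The numbers $m_n=m(\Delta_n)$ satisfy $m_0=q+1$ and $m_{n+1}=m_n^k+q\le2m_n^k$. Therefore
$$h_k\le\frac{k-1}{k}\log(q+1)+\frac{\log2}{k}.$$
If $c<1/(k-1)$, then $\log m(\Delta_0)\le h_k(1+c)$ fails for large $q$.

**(b)** Let $X'\supset X$ be the shift of finite type whose allowed words of length $r+1$ are those of $X$. Use primes for its associated quantities. By Lemma 1,
$$h_k'\le\frac{\log p'(\Delta_r)}{|\Delta_r|}=\frac{\log p(\Delta_r)}{|\Delta_r|}\le\log d.$$
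In $X'$, a word of length $r$ has the same continuations as any past ending in it. Label the vertices of depth less than $r$ first, and apply Lemma 3 to the remaining subtrees:
$$\log p(F)\le\log p'(F)\le|\Delta_{r-1}|\log d+\sum_{|v|=r}h_k'\Big(|F_v|+\frac1{k-1}\Big).\tag{5}$$
This gives the stated inequality. Letting $|F|\to\infty$ and then $r\to\infty$ bounds the limsup by $h_k$. The trees $\Delta_n$ attain this value.

**(c)** A sofic shift has finitely many follower sets $\{w:uw\text{ is a word of }X\}$. Let $Q$ consist of those that belong to arbitrarily long words $u$. The successors of $U\in Q$ are the sets $\{w:aw\in U\}$, one for each letter $a\in U$. They lie in $Q$. By the pigeonhole principle, every member of $Q$ is a successor of a member of $Q$.

Define $L$ and $Y_F$ on $Q$ in place of $S$. Then (1), (2) and $Y_F\le p(F)$ still hold, so Lemmas 2 and 3 hold with the same proofs. For some $r$, every word of length $r$ has its follower set in $Q$. The count in (5) now applies to $X$ itself and gives $\log p(F)\le h_k|F|+O(1)$.

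**(d)** We may assume that $G$ has at least two vertices. Take a spanning tree, delete a leaf, and root the remainder at the neighbor of that leaf. The result is isomorphic to a tree $F\subset\Sigma^*$ with $|F|=|V(G)|-1$. By Lemma 3,
$$\hom(G,H)\le\sum_{i\in V(H)}Y_F(i)\le|V(H)|\,e^{h_k|V(G)|}.$$
Lemma 1 gives $\hom(\Delta_n,H)=p(\Delta_n)\ge e^{h_k|\Delta_n|}$. ∎

## 3. Strip entropies

### Proof of Theorem B(a) and (b)

The strip $T_{0,t}$ is a path, so $\sigma_0=h_1$. Theorem A(b) gives $\sigma_n\le h_k$. Since $T_{n,t}^+=T_{n+1,t}\cup\{0^t\}$, Lemmas 1 and 2 give
$$\sigma_ntk^{n+1}\le k\log m(T_{n,t})\le\log m(T_{n,t}^+)\le\log p(T_{n+1,t})+\log d.$$
Letting $t\to\infty$ proves $\sigma_n\le\sigma_{n+1}$.

Now suppose $M^N>0$. Whenever $M_{ij}=1$, we have $y_{n+1}(i)\ge y_n(j)^k$. Hence $y_n(i)\ge y_{n-N}(j)^{k^N}$ for all $i,j$ and $n>N$. Maximizing over $j$ and using Lemma 1,
$$\log y_n(i)\ge h_k\,\frac{k^n-k^N}{k-1}=h_k\big(|\Delta_{n-1}|-|\Delta_{N-1}|\big).\tag{6}$$
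This is trivial for $n\le N$. Fixing the labels on the path of the strip gives $p(T_{n,t})\ge(\min y_n)^{(k-1)t}$. Therefore $\sigma_n\ge h_k(1-k^{N-n})$. ∎

### The equality case

Let $M$ be the adjacency matrix of a connected graph. A positive function is flat exactly when it is constant on each neighborhood.

For flat $\psi$, let $\psi^*(i)$ be its value on the neighborhood of $i$. Thus $\psi^*$ is $\psi$ with the two sides interchanged in the bipartite case, and $\psi^*=\psi$ otherwise. The product $\psi\psi^*$ is constant, and
$$M(\psi f)=\psi^*Mf.$$
In particular, multiplication by flat functions preserves the range of $M$. Write $f\approx g$ if $f/g$ is flat.

**Lemma 4.** *If $y_a\approx y_b$, then $y_{a+1}\approx y_{b+1}$. The converse holds when $a,b\ge1$.*

*Proof.* If $y_a=\psi y_b$ with $\psi$ flat, then $y_{a+1}=(\psi^*)^ky_{b+1}$.

Conversely, let $y_{a+1}=\psi y_{b+1}$ with $\psi$ flat, and put $z=(\psi^*)^{1/k}y_b$. Then $M(y_a^k-z^k)=0$. Since $a,b\ge1$, the vector $y_a-z$ lies in the range of $M$. The kernel and range of a symmetric matrix are orthogonal, so
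$$\sum_i\big(y_a(i)^k-z(i)^k\big)\big(y_a(i)-z(i)\big)=0.$$
Each term is nonnegative and vanishes only if $y_a(i)=z(i)$. Hence $y_a=z$. ∎

### Proof of Theorem B(c)

By (1), $Y_{T_{n,t}}=(M\operatorname{diag}(y_n^{k-1}))^t\mathbf 1$. Thus $\sigma_n=k^{-n}\log\lambda_n$, where $\lambda_n$ is the spectral radius of the irreducible matrix $M\operatorname{diag}(y_n^{k-1})$. Let $u>0$ be its Perron vector, so that $\lambda_nu=M(y_n^{k-1}u)$. By (2),
$$\lambda_n^ku^k\le y_{n+1}^{k-1}M(u^k).\tag{7}$$

The matrix $\operatorname{diag}(y_{n+1}^{k-1})M$ has spectral radius $\lambda_{n+1}$. Pair (7) with its positive left Perron vector. This shows that $\lambda_n^k=\lambda_{n+1}$ exactly when (7) is an equality in every coordinate. By the equality case of (2), this means that $u/y_n$ is flat.

If $u=\varphi y_n$ with $\varphi$ flat, then $\lambda_n\varphi y_n=\varphi^*y_{n+1}$, so $y_{n+1}\approx y_n$. Conversely, suppose $y_{n+1}=\psi y_n$ with $\psi$ flat. Then $\psi^{1/2}y_n$ is a positive eigenvector of $M\operatorname{diag}(y_n^{k-1})$, with eigenvalue $(\psi\psi^*)^{1/2}$, so it is proportional to $u$. We have proved
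$$\sigma_n=\sigma_{n+1}\iff y_{n+1}\approx y_n.$$

By Lemma 4, for $n\ge1$ this is equivalent to $y_2\approx y_1$, and for $n=0$ it implies $y_2\approx y_1$. Finally, $y_2/y_1=\Phi$. ∎

## 4. Strict increase with the degree

Let $\pi:S\to S$ delete the last symbol. Given a Borel probability measure $\mu$ on $S$, let $\xi_0$ have law $\mu$. Put $\xi_j=\pi^j\xi_0$, and let $\mu_j$ be its law. Let $\eta_j(\mu)\in[0,\log d]$ be the conditional entropy of the last symbol of $\xi_j$ given $\xi_{j+1}$. For $k\ge2$, define
$$J_k(\mu)=\Big(1-\frac1k\Big)\sum_{j\ge0}k^{-j}\eta_j(\mu).$$
The next lemma extends the entropy case of the variational formula in [BW] to arbitrary subshifts.

**Lemma 5.** *We have $h_k=\max_\mu J_k(\mu)$. For every maximizer and every $j\ge0$,*
$$\mathbb P(\xi_j=xa\mid\xi_{j+1}=x)=\frac{y_j(xa)^k}{y_{j+1}(x)}\tag{8}$$
*for $\mu_{j+1}$-almost every $x$ and all its successors $xa$.*

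*Proof.* The pasts that a given labeling can follow form a closed set, so each $y_j$ is Borel. Nonnegativity of relative entropy gives
$$\eta_j+k\,\mathbb E\log y_j(\xi_j)\le\mathbb E\log y_{j+1}(\xi_{j+1}),$$
with equality exactly when (8) holds. Multiply by $k^{-j}$ and sum:
$$\sum_{j<n}k^{-j}\eta_j\le k^{1-n}\,\mathbb E\log y_n(\xi_n).\tag{9}$$
For any prescribed $\mu_n$, equality is attained by drawing the last $n$ symbols according to (8). In particular, we may take $\mu_n$ to be a point mass at a maximizer of $y_n$. Since $(k-1)k^{-n}\log m(\Delta_{n-1})\to h_k$ by (4), it follows that $\sup J_k=h_k$.

Each $\eta_j$ is the infimum of the entropies conditioned on finitely many symbols, and these are continuous in $\mu$. The series for $J_k$ converges uniformly. So $J_k$ is upper semicontinuous on a compact space and attains its supremum.

Suppose a maximizer violated (8) for some $j$. Take $n>j$, keep $\mu_n$, and redraw the last $n$ symbols according to (8). This increases the left side of (9) and leaves $\eta_i$ unchanged for $i\ge n$, a contradiction. ∎

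### Proof of Theorem C

Let $1\le k<l$. Complete $k$-ary trees, which are paths when $k=1$, are subtrees of the $l$-tree. Theorem A(b) on the $l$-tree therefore gives $h_k\le h_l$. Suppose now that $h_k=h_l=h$.

**Step 1: there is $\mu$ with $\eta_j(\mu)=h$ for all $j$.** If $k=1$, take the law of the past under a measure of maximal entropy.

If $k\ge2$, let $\mu$ maximize $J_k$. Put $\beta=1/l$ and $\gamma=1/k$, and define
$$c_0=\frac{1-\gamma}{1-\beta},\qquad c_j=c_0(\gamma-\beta)\gamma^{j-1}\quad(j\ge1).$$
These numbers are positive and sum to 1. They satisfy $(1-\beta)\sum_{j\le t}c_j\beta^{t-j}=(1-\gamma)\gamma^t$. Hence
$$h=J_k(\mu)=\sum_{j\ge0}c_jJ_l(\mu_j).$$
Each $J_l(\mu_j)$ is at most $h$, so all of them equal $h$. The identity $J_l(\mu_j)=(1-\beta)\eta_j(\mu)+\beta J_l(\mu_{j+1})$ gives $\eta_j(\mu)=h$.

**Step 2: $e^h$ is an integer.** From now on, $y_n$ refers to the $l$-tree. By Step 1, every $\mu_j$ maximizes $J_l$. For $0\le n\le t$, apply (8) with index $n$ to $\mu_{t-n}$:
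$$\mathbb P(\xi_t=xa\mid\xi_{t+1}=x)=\frac{y_n(xa)^l}{y_{n+1}(x)}.$$
Let $q_t$ be the number of successors of $\xi_{t+1}$. The case $n=0$ says that $\xi_t$ is uniform among these successors. Thus $\mathbb E\log q_t=\eta_t=h$.

Comparing general $n$ with $n=0$ gives $y_{n+1}(\xi_{t+1})=q_t\,y_n(\xi_t)^l$ almost surely. Iterating,
$$\sum_{i<n}l^{-i}\log q_{j+i}=l^{1-n}\log y_n(\xi_{j+n}).$$
Lemma 3 gives $\log y_n\le hl^n/(l-1)$. Therefore
$$U_j:=\Big(1-\frac1l\Big)\sum_{i\ge0}l^{-i}\log q_{j+i}\le h\quad\text{almost surely}.$$
But $\mathbb EU_j=h$, so $U_j=h$ almost surely. Since $U_j=(1-1/l)\log q_j+U_{j+1}/l$, every $q_j$ equals $q:=e^h$ almost surely. In particular, $q$ is an integer.

**Step 3: consequences.** Given $\xi_n$, each of the next $n$ symbols is uniform among the allowed ones. So every continuation of length $n$ has positive conditional probability. Consequently, for each $n$ there is a past $x$ such that every $xw\in S$ with $|w|<n$ has exactly $q$ successors.

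Thus $X$ has at least $q^n$ words of length $n$, and $h_1\ge\log q=h_l$. This proves $h_1=\dots=h_l=\log q$, and with it case 1.

For an irreducible matrix, take $n=d+1$. Every symbol ends one of these pasts $xw$, so every row sum is $q$. This proves case 2.

If $h_1=0$, then $h_l=0$, and Lemma 3 gives $m(\Delta_0)=1$. By the claim in the proof of Lemma 1, every sufficiently long word has a unique one-letter right extension. So $X$ has bounded complexity and is finite. This proves case 3. ∎

**Remark.** An initial plateau of any length $K\ge1$ can occur. A star with $q$ leaves has $h_k=\frac{k}{k+1}\log q$ for all $k\ge1$, because its free choices occupy alternate levels. The disjoint union of the full shift on $2^K$ symbols and the star with $2^{K+1}$ leaves therefore has
$$h_k=\max\Big\{K,\frac{(K+1)k}{k+1}\Big\}\log2.$$
Hence $h_1=\dots=h_K<h_{K+1}$.

## 5. Which trees compute the entropy

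We prove Theorem D. The graph is connected and non-bipartite, so $M^N>0$ for some $N\ge1$, and $\approx$ means proportionality. Write $h=h_k$.

### Condition (ii) implies (i)

The incomplete vertices of $F$ form a tree. If this tree is nonempty, fix one admissible labeling of it. The rest of $F$ consists of at most $kb(F)$ complete trees, which can be labeled independently. By (6),
$$\log p(F)\ge h\big(|F|-b(F)-kb(F)|\Delta_{N-1}|\big).$$
If $b(F)=0$, the same bound follows from Lemma 1. Together with Theorem A(b), this shows that (ii) implies (i).

### The exceptional case

Suppose $y_3=cy_1$. Then $y_{n+2}=c^{k^{n-1}}y_n$ for $n\ge1$. Comparison with (4) gives $\log c=h(k+k^2)$.

By (1), replacing a leaf of $F$ with a copy of $\Delta_2$ multiplies $Y_F$ by $c$. It also adds $k+k^2$ vertices. Put
$$F^{(0)}=\{o\},\qquad F^{(n+1)}=F^{(n)}\cup0^{2n}\Delta_2.$$
Then $|F^{(n)}|=1+n(k+k^2)$ and $Y_{F^{(n)}}=c^ny_1$, so (i) holds. The vertices $0^i$ with $i<2n-2$ are incomplete, so (ii) fails.

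For the golden mean shift, the ratio $r_n$ of the second coordinate of $y_n$ to the first satisfies $r_{n+1}=1/(1+r_n^k)$. Hence $r_1=1/2<r_3$, and the exceptional case does not occur.

It remains to prove that (i) implies (ii) under the assumption $y_3\not\approx y_1$, which we now make.

**Lemma 6.** *The vectors $y_0,y_1,y_2,\dots$ are pairwise nonproportional.*

*Proof.* We use the monotone quantity from the power method for $\ell^p$ norms [B]. Let $\|\cdot\|$ be the $\ell^{k+1}$ norm, and put $\rho_n=\|y_{n+1}\|/\|y_n\|^k$. This number depends only on the direction of $y_n$. Symmetry of $M$ and Hölder's inequality give
$$\|y_{n+1}\|^{k+1}=\langle y_{n+1}^k,M(y_n^k)\rangle=\langle y_{n+2},y_n^k\rangle\le\|y_{n+2}\|\,\|y_n\|^k.$$
Thus $\rho_n\le\rho_{n+1}$, with equality only if $y_{n+2}\approx y_n$.

If $y_a\approx y_b$ with $a<b$, then $\rho_a=\rho_b$. So $\rho_a=\rho_{a+1}$ and $y_{a+2}\approx y_a$. Lemma 4 gives $y_3\approx y_1$, a contradiction. ∎

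### The loss in Hölder's inequality

Put $\theta(F)=\max_iY_F(i)^k/W_F(i)\in(0,1]$. The first inequality in (3) gives
$$\theta(F)\le\prod_s\theta(F_s).\tag{10}$$
The proof of Lemma 2 gives $m(F)^k\le\theta(F)\,m(F^+)$. Applying Lemma 3 to $F^+$, and using $p\le dm$, we obtain
$$\log p(F)\le h|F|+\frac1k\log\theta(F)+\frac h{k-1}+\log d.\tag{11}$$
We will show that $\theta(F)$ is exponentially small when a positive proportion of the vertices are incomplete.

A *context* is a pair $(K,z)$, where $K$ is a nonempty tree and $z\in K^+\setminus K$. Given a vector $f\ge0$, put $f_z=f$ and $g_z=f^k$. Put $f_w=g_w=\mathbf 1$ at the other vertices $w\in K^+\setminus K$. For $v\in K$, define recursively
$$f_v=M\Big(\prod_sf_{vs}\Big),\qquad g_v=\prod_sMg_{vs}.$$
As in (3),
$$f_v^k\le\prod_sM(f_{vs}^k)\le g_v.\tag{12}$$
Let $\theta(K,z)\le1$ be the supremum of $f_o(i)^k/g_o(i)$ over all $i$ and $f\ge0$ with $g_o(i)>0$.

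This supremum is attained. Indeed, for fixed $i$ we have $f_o(i)=\sum_j\alpha_jf(j)$ and $g_o(i)=\sum_j\beta_jf(j)^k$, with nonnegative coefficients. Both $\alpha_j$ and $\beta_j$ are positive exactly when $(M^{|z|})_{ij}>0$. The ratio is scale invariant and continuous on the simplex of these coordinates.

Suppose $G=K\cup zG'$, where $G'$ is a possibly empty tree. Taking $f=Y_{G'}$ gives $f_o=Y_G$. The vector $g_o$ is linear and monotone in $g_z$, and $W$ satisfies the same recursion as $g$. Thus $g_o\le\theta(G')W_G$, and
$$\theta(G)\le\theta(K,z)\,\theta(G').\tag{13}$$

**Lemma 7.** *If $\theta(K,z)=1$, then in any tree $K\cup zG'$, at most $|\Delta_{N-1}|+1+\log_k|K|$ vertices of $K$ are incomplete.*

*Proof.* Choose $f$ and $i$ attaining the supremum. Call $(v,j)$ *tight* if $f_v(j)^k=g_v(j)>0$. Then $(o,i)$ is tight.

Let $(v,j)$ be tight, with $v\in K$. Both inequalities in (12) are equalities at $j$. By the first, the restrictions of the $f_{vs}$ to the neighborhood of $j$ are nonzero and proportional. Some child of $v$ lies off the path to $z$, and its vector is strictly positive. So all these restrictions are strictly positive. By the second equality, $(vs,j')$ is tight for every $s$ and every neighbor $j'$ of $j$.

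Consequently, if $v\in K$ has depth at least $N$, then $(v,j)$ is tight for every $j$. The vectors $f_{vs}$ are then positive and proportional on every neighborhood. Hence they are proportional.

First consider such a vertex $v$ off the path to $z$. We show, by induction from the leaves, that $v$ is complete. Each $K_{vs}$ is some $\Delta_{a-1}$ with $a\ge0$, and then $f_{vs}=y_a$. By Lemma 6, the same $a$ occurs for all $s$. So $K_v=\Delta_a$.

Now let $v_t$ be the prefix of $z$ of length $t$, and suppose $N\le t<|z|$. By the same reasoning, the $k-1$ side subtrees at $v_t$ all equal $\Delta_{a_t-1}$ for some $a_t\ge0$. Moreover
$$f_{v_{t+1}}\approx y_{a_t},\qquad f_{v_t}\approx y_{a_t+1}.$$
Lemma 6 gives $a_{t-1}=a_t+1$ for $N<t<|z|$. So, if $|z|>N$, then $a_N\ge|z|-N-1$.

The vertex $v_N$ and its side subtrees contain $k^{a_N}$ vertices of $K$. Hence $|z|-N\le1+\log_k|K|$. Every incomplete vertex of $K$ either has depth less than $N$ or is one of these $v_t$. ∎

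### Cutting a tree into contexts

We use the critical-vertex decomposition from parallel tree contraction [GMT], and include the short proof.

Fix an integer $R\ge2$ and a nonempty tree $F$. Put $e(v)=\lfloor|F_v|/R\rfloor$, so that $e(v)\ge\sum_se(vs)$. Call $v\in F$ *critical* if $e(v)>\max_se(vs)$.

If $e(v)=0$, the subtree at $v$ contains no critical vertex. If $e(v)\ge1$, it contains at most $2e(v)-1$. To see this by induction, let $c$ be the number of children with $e\ge1$. Their subtrees contain at most $2\sum_se(vs)-c$ critical vertices. This suffices if $c\ge2$, or if $c=1$ and $v$ is not critical. In the remaining cases, $e(v)\ge1+\sum_se(vs)$, which also suffices.

So $F$ has at most $2|F|/R$ critical vertices. Deleting them leaves at most $1+2k|F|/R$ components. Each component, with top vertex $u$, has the form $uK$ for a context $(K,z)$ with $|K|<R$, where $uz$ is critical or lies outside $F$:

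- If $e(u)=0$, take $K=F_u$ and any $z\in K^+\setminus K$.
- If $e(u)\ge1$, note that a noncritical vertex with $e\ge1$ has exactly one child with the same value of $e$, and its other children have $e=0$. Follow these children from $u$ to the first critical vertex $uz$. Then $K=F_u\setminus zF_{uz}$, and $|K|<R$ because $e(u)=e(uz)$.

Let $t$ be the number of components with $\theta(K,z)<1$. There are finitely many contexts with $|K|<R$, so all these values are at most some $\kappa\in(0,1)$ independent of $F$. Apply (10) at the critical vertices and (13) at the components. This gives
$$\theta(F)\le\kappa^t.$$
Applying Lemma 7 to the components with $\theta(K,z)=1$ gives
$$b(F)\le\frac{2|F|}R+\Big(1+\frac{2k|F|}R\Big)\big(|\Delta_{N-1}|+1+\log_kR\big)+tR.$$

Given $\delta>0$, choose $R$ so large that the first two terms sum to at most $\delta|F|/2+C$, with $C$ independent of $F$. If $b(F)\ge\delta|F|$, then $t\ge(\delta|F|/2-C)/R$. By (11),
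$$\log p(F)\le\Big(h-\frac{\delta\log(1/\kappa)}{2kR}\Big)|F|+O(1).$$
So if (ii) fails, then (i) fails. This completes the proof of Theorem D. ∎
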